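# Time–band limiting on polytopes and the Fourier algebra in several variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slepian found in 1964 that time–band limiting on balls commutes with a differential operator. This raised the problem of deciding which other regions have the same property. We solve it for all pairs of convex polytopes, in every dimension and for operators of every order, with no assumption of ellipticity. The commuting operators form a polynomial algebra, which is read off from a bipartite graph on the facets. It is trivial unless a component of the graph is a cycle. A cycle corresponds to two simplices in a special position, and then the algebra is generated by the transfer matrix of a twisted Heisenberg chain. For curved regions we obtain, in every dimension, a geometric necessary condition for a commuting elliptic operator of order two. In dimension three the condition is sufficient, and we list the regions that satisfy it. The method is the filtration of the Fourier algebra by order and co-order, due to Casper and Yakimov.

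## 1. Introduction

### 1.1. Main result on polytopes

Let $V$ and $V^*$ be dual real vector spaces of dimension $n$. A **region** is a bounded connected open set with Lipschitz boundary. Two regions $A\subset V$ and $B\subset V^*$ determine the **time–band limiting operator**
$$T:f(x)\mapsto\int_A K(x-y)f(y)\,dy\qquad\text{with kernel}\qquad K(z)=\int_B e^{\mathrm i\langle z,\xi\rangle}d\xi .$$
Let $\mathcal C(A,B)$ be the algebra of differential operators $\mathfrak d$ with coefficients in $C^\infty(\bar A)$ such that $T\mathfrak df=\mathfrak dTf$ for all $f\in C^\infty(\bar A)$. Such operators preserve the eigenspaces of $T$. They are the standard tool for computing its eigenfunctions, because the eigenvalues of $T$ itself cluster.

**Problem.** *For which regions $A,B$ does $\mathcal C(A,B)$ contain a nonconstant operator, and what is this algebra?*

The closest published results are the following.

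1. Slepian and Pollak [SP] found a second order operator for two intervals. Boxes follow by taking products. Walter [W] observed that this operator commutes separately with the two cutoffs.
2. Slepian [S] treated two balls. Faou and Le Hénaff [FL] extended this to arbitrary pairs of ellipsoids.
3. The work of Grünbaum, Longhi and Perlstadt [GLP] and of Brander and DeFacio [BD] led to the expectation that general regions admit no commuting operator. See the discussions in [SW, §1] and [FL, §1].
4. In one variable, Casper and Yakimov [CY] constructed commuting operators of arbitrarily high order for large classes of bispectral kernels.

By (4), the absence of a second order operator does not settle the problem for a given pair.

A **polytope** will mean the interior of an $n$-dimensional convex polytope. Write $A=\{f_i>0\}$ and $B=\{g_j>0\}$, with one affine function for each facet. Let $\nu_i\in V^*$ and $v_j\in V$ be the linear parts of $f_i$ and $g_j$. The **facet graph** $\Gamma(A,B)$ has the facets of $A$ and $B$ as vertices, with an edge $i\sim j$ when $\langle v_j,\nu_i\rangle\neq0$.

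The problem is unchanged by translations of $A$ or $B$ and by dual linear changes of coordinates. A pair of **dual simplices** is a pair equivalent in this sense to
$$\{x_0,\dots,x_d>0,\ \textstyle\sum x_i=1\},\qquad \{y_0<y_1<\dots<y_d<y_0+c\}/\mathbb R(1,\dots,1),\tag{1.1}$$
where $c>0$ and the pairing is $\sum x_iy_i$. Their barycentric coordinates are $f_i=x_i$, $g_j=(y_j-y_{j-1})/c$ for $j\ge1$, and $g_0=1+(y_0-y_d)/c$. Define polynomials $h_k$ by
$$\operatorname{tr}\prod_{i=0}^d\begin{pmatrix}1&0\\ g_i&1\end{pmatrix}\begin{pmatrix}1&uf_i\\ 0&1\end{pmatrix}=2+u+\sum_{k=2}^{d+1}h_ku^k.\tag{1.2}$$

**Theorem A.** *Let $A$ and $B$ be polytopes.*

(i) *The algebra $\mathcal C(A,B)$ is a commutative polynomial algebra. A component of $\Gamma(A,B)$ that is a cycle of length $2d+2$ contributes $d$ generators, of orders $2,3,\dots,d+1$. The other components contribute none.*

(ii) *The pair $(A,B)$ is a product with one factor for each component. The factors given by cycles are the pairs of dual simplices, and their generators are the Weyl quantizations of $h_2,\dots,h_{d+1}$.*

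The operators are constructed in Section 3, and the theorem is proved in Section 4. Here are some consequences.

1. If $A$ has no simplex as a Cartesian factor, then $\mathcal C(A,B)=\mathbb C$ for every polytope $B$. This covers, for example, the octahedron and all polygons with at least five sides.
2. For dual simplices, $T$ belongs to a **quantum integrable system**: it has a common orthonormal eigenbasis with $n$ algebraically independent commuting differential operators.
3. In Slepian's original setting $B=cA\subset\mathbb R^n$, the matrix $\langle v_j,\nu_i\rangle$ is a Gram matrix, so a cycle component has length four. Thus a polytope admits a nonconstant commuting operator exactly when it is a right prism.

### 1.2. Main result on curved regions

We call an operator **elliptic** on $A$ if its principal symbol is positive for $x\in A$ and $\xi\ne0$. Suppose that $\partial A$ and $\partial B$ lie in algebraic hypersurfaces, and let $p$ and $q$ be reduced equations of their Zariski closures. The pair satisfies the **two-point condition** if $q$ has degree at most two on every line parallel to a normal of $\partial A$, and $p$ has degree at most two on every line parallel to a normal of $\partial B$. Normals are taken at smooth points.

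**Theorem B.** *Let $A,B$ be regions, with $\partial B$ contained in an algebraic hypersurface.*

(i) *If $\mathcal C(A,B)$ contains an elliptic operator of order two, then $\partial A$ also lies in an algebraic hypersurface, and the two-point condition holds.*

(ii) *For $n=3$ the converse is true. Up to equivalence, the pairs that occur are:*

- *two ellipsoids;*
- *dual tetrahedra;*
- *two double cones $\{-a<X<a\}$, $\{-b<Y<b\}$ of real symmetric $2\times2$ matrices, paired by the trace, with $a,b$ positive definite;*
- *products whose factors are pairs of intervals, pairs of ellipses or dual triangles.*

**Remark.** The hypothesis on $\partial B$ is automatic in (i) if $B=cA$, or if the Fourier transform of the operator is elliptic at some point. We do not prove the converse of (i) for $n\geq4$, and we do not treat higher orders on curved regions.

Both theorems come from the key idea of [CY]. One looks for commuting operators in the Fourier algebra, filters it by order and co-order, and compares the available degrees with the number of boundary conditions. In [CY] the comparison proves existence. Here it also gives upper bounds:
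$$\text{commuting operator}\ \Longrightarrow\ \text{order and co-order bound each other}\ \Longrightarrow\ 2k_i\ge\sum_{j\sim i}k_j .$$
The weights $k_i$ are orders of vanishing in Theorem A and boundary fluxes in Theorem B. The last inequality is Vinberg's subadditivity condition for Dynkin diagrams [HPR].

The trace (1.2) is familiar from the periodic dressing chain of Veselov and Shabat [VS]; see also [NY]. The untwisted Heisenberg chain acts on polynomials on a simplex in [BDKM].

Differential operators are written in Gothic letters. The formal adjoint $\mathfrak d^*$ is taken without complex conjugation. For $\nu\in V^*$, the symbol $\partial_\nu$ denotes the derivative in $\xi$ along $\nu$.

## 2. Commuting operators and the Fourier algebra

This section shows that every commuting operator has polynomial coefficients. For polytopes, it then turns the boundary conditions into conditions on two leading symbols.

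### 2.1. Reduction to the Fourier algebra

The Fourier algebra of $e^{\mathrm i\langle x,\xi\rangle}$ is the algebra $\mathfrak D$ of differential operators with polynomial coefficients. The Fourier map $b$ is defined by $\mathfrak d_xe^{\mathrm i\langle x,\xi\rangle}=b(\mathfrak d)_\xi e^{\mathrm i\langle x,\xi\rangle}$. The **co-order** of $\mathfrak d$ is the order of $b(\mathfrak d)$.

Each $\mathfrak d\in\mathfrak D$ is the Weyl quantization $\operatorname{Op}(\phi)$ of a unique polynomial $\phi(x,\xi)$, obtained by the symmetrized substitution $\xi\mapsto-\mathrm i\partial_x$. The operator $b(\mathfrak d)$ is obtained from the same $\phi$ by the symmetrized substitution $x\mapsto-\mathrm i\partial_\xi$.

Following [CY], we call $\mathfrak d$ **adjointable** on $A$ if $\int_A(\mathfrak df)h=\int_Af\,\mathfrak d^*h$ for all $f,h\in C_c^\infty(V)$. Equivalently, $\mathfrak d(\chi_Af)=\chi_A\mathfrak df$ as distributions. Adjointable operators form an algebra that contains the functions and is closed under $*$.

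**Proposition 2.1.** *For any regions $A,B$, the algebra $\mathcal C(A,B)$ consists of the operators $\mathfrak d\in\mathfrak D$ such that $\mathfrak d$ is adjointable on $A$ and $b(\mathfrak d)$ is adjointable on $B$.*

*Proof.* Let $\mathfrak d=\sum a_\alpha\partial^\alpha\in\mathcal C(A,B)$ and write $\mathfrak d^*=\sum c_\alpha(-\partial)^\alpha$. Testing on $C_c^\infty(A)$ gives
$$\sum_\alpha\big(a_\alpha(x)-c_\alpha(y)\big)K^{(\alpha)}(x-y)=0,\qquad x,y\in A.\tag{2.1}$$
Put $x=y+z$ and take all derivatives in $z$ at $0$. This gives a linear system with constant coefficients for the finitely many functions $a_\alpha,c_\alpha$. Its symbol matrix has a null vector at $\zeta\in\mathbb C^n$ exactly when
$$e^{\zeta\cdot z}P(\partial)K=Q(\partial)K$$
for polynomials $P,Q$ of degree at most $\operatorname{ord}\mathfrak d$, not both zero.

In that case $P(\partial)K$ and $Q(\partial)K$ are nonzero, bounded on $V$, and have Fourier support exactly $\bar B$. A nonzero entire function of exponential type that is bounded on a line cannot decay exponentially on a half-line, because its logarithmic integral converges. Hence $\operatorname{Re}\zeta=0$. Then $\bar B+\operatorname{Im}\zeta=\bar B$, so $\zeta=0$.

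By the Nullstellensatz, the ideal of maximal minors of the symbol matrix contains all monomials of some degree. By Cramer's rule, each minor annihilates each $a_\alpha$. Thus $\mathfrak d\in\mathfrak D$.

For $\mathfrak d\in\mathfrak D$, equation (2.1) extends to all $x,y$ by analyticity. It says that $\mathfrak d$ commutes with convolution by $K$. After Fourier transformation, this says that $b(\mathfrak d)$ is adjointable on $B$. When this holds,
$$\mathfrak dTf-T\mathfrak df=K*w,\qquad w=\mathfrak d(\chi_Af)-\chi_A\mathfrak df .$$
The distribution $w$ has compact support. So $K*w$ vanishes on $A$ if and only if $\hat w$ vanishes on $B$, that is, if and only if $w=0$. ∎

### 2.2. The double filtration and leading symbols

From here to the end of Section 4, $A$ and $B$ are polytopes. Their facets are $A_i\subset H_i=\{f_i=0\}$ and $B_j\subset L_j=\{g_j=0\}$.

**Definition 2.2.** Let $H=\{f=0\}\subset V$ be an affine hyperplane with normal $\nu$. A polynomial $\sigma(x,\xi)$ is **admissible** along $H$ if $f^{\lceil k/2\rceil}$ divides $\partial_\nu^k\sigma$ for every $k\geq1$. For hyperplanes in $V^*$, exchange $x$ and $\xi$.

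In affine coordinates with $x_1=f$, let $w_H(\sigma)$ be the minimum of $2a-b$ over the monomials $x_1^a\xi_1^b\cdots$ of $\sigma$. Admissibility means $w_H(\sigma)\ge0$. The function $w_H$ is additive on products.

**Lemma 2.3.** *Let $\sigma\neq0$ be homogeneous of degree $m$ in $\xi$ and admissible along every $H_i$. Then $\deg_x\sigma\geq m$.*

*Proof.* First let $A$ be a simplex, with $\sum f_i=1$. We restrict $\sigma$ to inscribed ellipses, as in the pluripotential theory of convex bodies [BLM].

Take a generic point with $f_i=c_i>0$ and $\xi=\sum y_i\nu_i$. Since $\sum\nu_i=0$, we may assume $\sum c_iy_i=0$. The $y_i$ are distinct and nonzero. Put $\kappa=\sum c_iy_i^2$ and consider the rational curve
$$f_i(t)=\frac{c_i(1+ty_i)^2}{1+\kappa t^2},\qquad y_i(t)=\frac{y_i-\kappa t}{1+ty_i}.$$
On it $\sigma$ is finite at $t=\infty$. It is finite at $t=-1/y_i$ by admissibility. Moreover,
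$$y_i(t)-y_k(t)=\frac{(y_i-y_k)(1+\kappa t^2)}{(1+ty_i)(1+ty_k)}.$$
So at the roots of $1+\kappa t^2$, the point $x(t)$ has a simple pole and $\xi(t)$ vanishes. If $\deg_x\sigma<m$, then $\sigma$ has zeros and no poles on the curve. It therefore vanishes at $t=0$, a contradiction.

For general $A$ we use induction on $n$. Choose a minimal set of facets whose normals satisfy a positive linear relation. They define a simplex in $d\ge1$ coordinates $x'$. If $d=n$ we are done, so write $x=(x',x'')$.

Let $\sigma_0$ be the part of $\sigma$ of lowest degree $m''$ in $\xi''$. It is admissible along the chosen facets. For any facet normal $\nu=(\nu',\nu'')$, the polynomial $\partial_{\nu''}^k\sigma_0$ is the part of $\partial_\nu^k\sigma$ of degree $m''-k$ in $\xi''$. Hence, for fixed generic $x'$ and $\xi'$, the polynomial $\sigma_0$ is admissible along the facets of the slice of $A$ over $x'$.

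By induction, $\sigma_0$ contains a monomial in $(x'',\xi'')$ of degree at least $m''$ in $x''$. By the simplex case, its coefficient has degree at least $m-m''$ in $x'$. ∎

**Definition 2.4.** A **symbol pair** of degree $m$ for $(A,B)$ is a pair of polynomials $(\sigma,\sigma')$ such that:

1. $\sigma$ is homogeneous of degree $m$ in $\xi$, has degree at most $m$ in $x$, and is admissible along all $H_i$ and all $v_j^\perp$;
2. $\sigma'$ is homogeneous of degree $m$ in $x$, has degree at most $m$ in $\xi$, and is admissible along all $L_j$ and all $\nu_i^\perp$;
3. $\sigma$ and $\sigma'$ have the same component $\tau$ of bidegree $(m,m)$.

Symbol pairs form a graded algebra $\mathcal S(A,B)$. By Lemma 2.3, a symbol pair is determined by $\tau$.

**Proposition 2.5.** *Every nonzero $\mathfrak d\in\mathcal C(A,B)$ has order equal to its co-order. The parts of its Weyl symbol of top degree in $\xi$ and in $x$ form a symbol pair. This defines an injective homomorphism $\operatorname{gr}\mathcal C(A,B)\to\mathcal S(A,B)$.*

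*Proof.* Consider first an ordinary differential operator $\mathfrak p=\sum_kt^{-k}\rho_k(t\partial_t)$ with polynomial coefficients that is adjointable on $\{t>0\}$. Since the coefficients are polynomials, $\rho_k(r)=0$ for integers $0\le r<k$.

We have $\mathfrak p\,t_+^s=\sum\rho_k(s)t_+^{s-k}$. For $k>r$, the distribution $t_+^{s-k}$ has a simple pole at $s=r$, whose residue is a nonzero multiple of $\delta^{(k-r-1)}$. Adjointability therefore gives $\rho_k'(r)=0$. Thus $\deg\rho_k\geq2k$ whenever $\rho_k\neq0$. It follows that a term $t^a\partial_t^b$ of $\mathfrak p$ with $b>2a$ is always accompanied by a term $t^{a+l}\partial_t^{b+l}$ with $l>0$.

Now take coordinates $(t,y)$ with $t=f_i$, and write $\mathfrak d=\sum\mathfrak p_{\alpha\beta}(t,\partial_t)\,y^\alpha\partial_y^\beta$. Testing near an interior point of $A_i$ shows that each $\mathfrak p_{\alpha\beta}$ is adjointable on $\{t>0\}$. So the terms of $\mathfrak d$ of top order satisfy $b\le2a$, and so do the terms of top degree. This says that $\sigma$ is admissible along $H_i$ and $\sigma'$ is admissible along $\nu_i^\perp$.

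The same argument applies to $b(\mathfrak d)$. By Lemma 2.3, the order and the co-order bound each other. ∎

## 3. Dual simplices and their commuting operators

Here we identify the cycles of the facet graph and construct the operators of Theorem A.

### 3.1. The facet graph

**Lemma 3.1.** *Every vertex of $\Gamma(A,B)$ has degree at least two. The pair $(A,B)$ is a product of pairs whose graphs are the components of $\Gamma(A,B)$. A component is a cycle exactly when the corresponding factor is a pair of dual simplices.*

*Proof.* A generic line parallel to $\nu_i$ that meets $B$ crosses two facets. This gives the first claim.

The $v_j$ span $V$, the $\nu_i$ span $V^*$, and normals from different components pair to zero. So the components give dual direct sum decompositions, and both polytopes are products.

For a cycle of length $2d+2$, the matrix $\langle v_j,\nu_i\rangle$ has rank at least $d$. Each factor polytope has only $d+1$ facets, so both are $d$-simplices. Normalize so that $\sum f_i=\sum g_j=1$. Then all row and column sums of the matrix vanish. Numbering along the cycle in a suitable direction gives
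$$\langle v_j,\nu_i\rangle=(\delta_{i,j}-\delta_{i,j-1})/c,\qquad i,j\in\mathbb Z/(d+1),\quad c>0.\tag{3.1}$$
Writing $\xi=\sum y_i\nu_i$ and translating $B$, we obtain (1.1). The converse is clear. ∎

### 3.2. The transfer matrix

Place $g_0,f_0,g_1,f_1,\dots,g_d,f_d$ around a circle. Expanding (1.2) shows that $h_k$ is the sum of all products of $2k$ of these functions in which $f$'s and $g$'s alternate. In particular, $h_k$ is symmetric under exchange of the two simplices.

**Proposition 3.2.** *For dual simplices, the operators $\mathfrak h_k=\operatorname{Op}(h_k)$ belong to $\mathcal C(A,B)$ and commute with each other.*

*Proof.* A shift of $\xi$ along $\nu_i$ changes only $g_i$ and $g_{i+1}$, and it preserves their sum. Hence $\partial_{\nu_i}^3h_k=0$. When $f_i=0$, the trace (1.2) depends on $g_i,g_{i+1}$ only through their sum. Hence $f_i$ divides $\partial_{\nu_i}h_k$.

Take any $d$ of the $f_i$ as coordinates $x_l$. Then $h_k$ is a combination of products $\prod x_l^{a_l}\xi_l^{b_l}$ in which $b_l\leq2$, and $a_l\geq1$ whenever $b_l\geq1$. In one variable,
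$$\operatorname{Op}(a\xi)=-\mathrm i(a\partial+a'/2),\qquad\operatorname{Op}(a\xi^2)=-\partial a\partial-a''/4 .$$
Both are adjointable on the half-line if $a(0)=0$. So $\mathfrak h_k$ is adjointable on the orthant $\{x_l>0\}$. Near each point of $\bar A$, the simplex coincides with one of these orthants. Thus $\mathfrak h_k$ is adjointable on $A$. By symmetry $b(\mathfrak h_k)$ is adjointable on $B$, and Proposition 2.1 applies.

For commutativity, regard $x_0,\dots,x_d$ in (1.1) as independent, and put $z_i=y_i/c$. The trace (1.2) equals
$$\operatorname{tr}\Big[\begin{pmatrix}1&0\\1&1\end{pmatrix}\prod_{i=0}^d(1+uS_i)\Big],\qquad S_i=x_i\begin{pmatrix}-z_i&1\\-z_i^2&z_i\end{pmatrix}.$$
Different factors involve different variables, so they can be quantized separately. The quantized entries of one factor are
$$S_{12}=x,\qquad S_{22}=-S_{11}=(xz+zx)/2,\qquad S_{21}=-zxz,$$
where $[x,z]=\eta=\mathrm i/c$. They satisfy $[S_{kl},S_{rs}]=\eta(\delta_{lr}S_{ks}-\delta_{ks}S_{rl})$.

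We use the standard theorem on transfer matrices [M, §§1.1, 1.5, 1.14]. It states that if each $S_i$ satisfies these relations and entries of different $S_i$ commute, then the coefficients of $\operatorname{tr}[C\prod(1+uS_i)]$ commute for every constant matrix $C$.

Our coefficients involve only differences of the $y_i$. They therefore restrict to the hyperplane $\sum x_i=1$, where they become the $\mathfrak h_k$. ∎

Let $(\sigma_k,\sigma_k')$ be the symbol pair of degree $k$ defined by $\mathfrak h_k$. One gets $\sigma_k$ from $h_k$ by replacing each $g_j$ with $\langle v_j,\xi\rangle$. One gets $\sigma'_k$ by replacing each $f_i$ with $\langle x,\nu_i\rangle$. For general polytopes, we call the symbol pairs that come from all cycle components the **standard generators**.

## 4. Growth of the algebra of leading symbols

We now compute $\mathcal S(A,B)$ by induction on the dimension and deduce Theorem A. A **ridge** is a face of codimension two. Every ridge lies in exactly two facets.

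### 4.1. Reduction to a facet

**Lemma 4.1.** *Let $\phi$ be admissible along $H\subset V$ and $L\subset V^*$, with normals $\nu$ and $v$ such that $\langle v,\nu\rangle\neq0$. Identify $H$ with $V/\mathbb Rv$ and $L$ with $V^*/\mathbb R\nu$.*

(i) *The restrictions of $\phi$ to $H\times V^*$ and to $V\times L$ are both pullbacks of $\bar\phi=\phi|_{H\times L}$.*

(ii) *If $\phi$ is admissible along a hyperplane $H'$ not parallel to $H$, then $\bar\phi$ is admissible along $H\cap H'$. The same holds in $V^*$.*

*Proof.* Part (i) is the case $k=1$ of Definition 2.2. For (ii), the normal of $H\cap H'$ in $H$ is the class of the normal of $H'$, and divisibility survives restriction. ∎

Let $i\sim j$, and translate $A,B$ so that $f_i,g_j$ are linear. Restricting a symbol pair to $H_i\times L_j$ gives its **reduction** $(\bar\sigma,\bar\sigma')$. As functions on $V/\mathbb Rv_j\times L_j$, these do not depend on $i$. Let $\pi_j$ and $\pi_i$ be the projections along $v_j$ and $\nu_i$. We claim that
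$$(\bar\sigma,\bar\sigma')\in\mathcal S(\pi_jA,B_j)\qquad\text{and}\qquad(\bar\sigma,\bar\sigma')\in\mathcal S(A_i,\pi_iB).\tag{4.1}$$
Indeed, each facet of $B_j$ lies in some $L_j\cap L_{j'}$. Each facet of $\pi_jA$ lies in the image of some $H_{i'}\cap H_{i''}$ with $i'\sim j$. Apply Lemma 4.1(ii) to these hyperplanes and to the parallel linear ones. This proves the first inclusion, and the second is symmetric.

**Proposition 4.2.** *For dual simplices, $\mathcal S(A,B)$ is the polynomial algebra on the standard generators.*

*Proof.* For $n=1$ we have $\sigma=a(x)\xi^m$, where $\deg a\le m$ and $(f_0f_1)^{\lceil m/2\rceil}$ divides $a$. So $\sigma$ is a multiple of a power of $\sigma_2$.

Let $n\geq2$. The pair $(\pi_jA,B_j)$ consists of dual simplices of dimension $n-1$. Its coordinates are obtained by deleting $g_j$ and merging $f_{j-1},f_j$ into their sum. By (1.2), reduction sends the generators of degrees $2,\dots,n$ to the standard generators of this pair. It kills
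$$\sigma_{n+1}=\prod f_i\prod\langle v_j,\xi\rangle .$$

Suppose that a symbol pair reduces to zero. Applying Lemma 4.1(i) around the cycle shows that $\sigma$ vanishes on every $H_i$ and every $v_j^\perp$. These hyperplanes are distinct, so $\sigma_{n+1}$ divides $\sigma$. Each vertex has two neighbours, so $w_H(\sigma_{n+1})=2-1-1=0$ for each of these hyperplanes $H$. The quotient is therefore admissible along all of them. The same holds for $\sigma'$.

Thus the kernel of reduction is the ideal generated by $(\sigma_{n+1},\sigma'_{n+1})$. Generation and algebraic independence follow by induction on $n$ and on the degree. ∎

### 4.2. Counting boundary conditions

**Lemma 4.3.** *Suppose that $\Gamma(A,B)$ is connected and that a nonzero symbol pair has zero reduction at some edge. Then $\Gamma(A,B)$ is a cycle.*

*Proof.* The polynomial $\tau\neq0$ is admissible along all $\nu_i^\perp$ and $v_j^\perp$. By Lemma 4.1(i) and connectedness, it vanishes on all of them.

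Let $\kappa_i>0$ be the multiplicity of $\langle x,\nu_i\rangle$ in $\tau$. Let $e_i\in\{1,2\}$ be the number of facets of $A$ parallel to $A_i$, including $A_i$, and put $k_i=\kappa_i/e_i$. Define $k_j$ in the same way.

By admissibility of $\sigma$ along these $e_i$ facets, $\partial_{\nu_i}^b\tau$ is divisible by $\langle x,\nu_i\rangle^{e_i\lceil b/2\rceil}$. So the restriction of $\tau/\langle x,\nu_i\rangle^{\kappa_i}$ to $\nu_i^\perp$ has degree at most $2k_i$ along $\nu_i$. This restriction is nonzero and keeps all the factors $\langle v_j,\xi\rangle$ of $\tau$. Hence
$$2k_i\geq\sum_{j\sim i}k_j,\qquad\text{and likewise}\qquad2k_j\geq\sum_{i\sim j}k_i .$$
A vertex of minimal weight has at least two neighbours. So it has exactly two, and both have minimal weight. By connectedness, all degrees equal two. ∎

### 4.3. Admissible hyperplanes

The next lemma says that a symbol determines the facets of the factors on which it depends. The same statement holds for $\sigma'$ and $B$.

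**Lemma 4.4.** *Let $\sigma$ be a polynomial in the first components of the standard generators. Suppose that $\sigma$ is admissible along $H=\{\varphi=0\}\subset V$, and that $\varphi$ is nonconstant on a factor on which $\sigma$ depends. Then $H$ is a facet hyperplane belonging to that factor.*

*Proof.* We argue by contradiction and by induction on $n$. Freeze at generic values the variables of the factors on which $\sigma$ does not depend. Expand $\sigma$ in the generators of the factors on which $\varphi$ is constant, and then into homogeneous components. All the coefficients remain admissible. So we may assume that:

- $A$ is a product of $r$ simplices, and $\varphi$ is nonconstant on each;
- $H$ is not a facet hyperplane;
- $\sigma\ne0$ is homogeneous of degree $m>0$ in $\xi$.

For $n=1$ this is impossible, since $\sigma=C(f_0f_1)^{m/2}\xi^m$. Let $n\ge2$.

Fix a factor, and write $\varphi=\sum c_if_i+\varphi'$. Here the sum runs over the facets of that factor and $\varphi'$ involves only the other factors, with $\varphi'=0$ if $r=1$. Call $j$ *transversal* if $c_{j-1}\neq c_j$. By (3.1), this means that $v_j$ is not parallel to $H$. Every factor has a transversal index. For such $j$, let $\sigma^{(j)}$ be the restriction of $\sigma$ to $v_j^\perp$. By Lemma 4.1(i), it determines $\sigma|_H$ and is determined by it.

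We have $\sigma|_H\neq0$. Indeed, suppose that a polynomial in the generators vanishes on $H$. Then its restriction to $v_j^\perp$ is zero, so it is a multiple of the top generator of the factor. The quotient is again a polynomial in the generators that vanishes on $H$. Repeating this forces the polynomial to be zero.

Put $f=f_{j-1}+f_j$. By Lemma 4.1(ii), $\sigma^{(j)}$ is admissible along the zero set of each nonconstant function among
$$\varphi_\gamma=\gamma f+\sum_{i\neq j-1,j}c_if_i+\varphi',\qquad\gamma\in\{c_{j-1},c_j\}.$$

*Case $r=1$.* We can choose a transversal $j$ such that some $c_i$ with $i\neq j-1,j$ is nonzero. For if these all vanish, then $c_{j-1}c_j\neq0$, and $j+1$ is a suitable index.

By induction, each $\varphi_\gamma$ is either constant or a multiple of a barycentric coordinate. Each alternative determines $\gamma$, so both occur. Thus the $c_i$ with $i\neq j-1,j$ are all equal, and exactly one of them is nonzero. So $n=2$, and after rotating the indices $H=\{f_0+f_1=0\}$.

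Parametrize $H$ by $t=f_0=-f_1$. The reduction at $j=2$ shows that $\sigma(x,\cdot)$ vanishes identically exactly for $t\in\{0,1\}$. The reduction at $j=0$ gives $t\in\{0,-1\}$ instead. This is a contradiction.

*Case $r\geq2$.* Suppose that some $\sigma^{(j)}$ depends on a factor other than that of $j$. By induction, both $\varphi_\gamma$ define facets of this other factor. Then $r=2$, the function $f$ is constant, and the two facets are parallel. So both factors are intervals.

Now $\sigma$ is even in $\xi_1$. For $x\in H$, the polynomial $\sigma(x,\cdot)$ is constant along the normal of $H$, and hence along its reflection. These two directions are independent. So $\sigma|_H=0$, a contradiction.

Therefore each $\sigma^{(j)}$ depends only on its own factor. Take transversal indices $j,j'$ in different factors. On $v_j^\perp\cap v_{j'}^\perp$, the nonconstant polynomials $\sigma^{(j)}$ and $\sigma^{(j')}$ agree. They involve disjoint sets of variables, which is a contradiction. ∎

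### 4.4. The general case

**Theorem 4.5.** *For all polytopes $A,B$, the algebra $\mathcal S(A,B)$ is the polynomial algebra on the standard generators.*

*Proof.* We use induction on $n$. For $n=1$ the graph is a cycle.

Suppose first that $(A,B)$ is a product of two pairs. For $s=1,2$, let $W_s^k$ be the space of polynomials on factor $s$ that are homogeneous of degree $k$ in $\xi$ and admissible as in Definition 2.4(1). For a symbol pair of degree $m$, we have $\sigma\in\bigoplus_kW_1^k\otimes W_2^{m-k}$.

Since $\deg_x\sigma\le m$, Lemma 2.3 allows us to replace each $W_s^k$ by its subspace of degree at most $k$ in $x$. Let $Y_s^k$ be the space of components of bidegree $(k,k)$ of this subspace. Then $\tau\in\bigoplus Y_1^k\otimes Y_2^{m-k}$. From $\sigma'$ we get the same statement with analogous spaces $Z_s^k$. The intersection $Y_s^k\cap Z_s^k$ is the degree $k$ part of $\mathcal S$ for factor $s$. So $\mathcal S(A,B)$ is the tensor product of the algebras of the factors.

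By Proposition 4.2, only the case of a connected graph that is not a cycle remains. Suppose that it has a nonzero symbol pair of positive degree. Choose a vertex of maximal degree $\delta\geq3$. By symmetry we may take it to be a facet $j$ of $B$.

By Lemma 4.3, the reduction $(\bar\sigma,\bar\sigma')$ at $j$ is nonzero. By induction, it is a polynomial in the standard generators for each of the pairs in (4.1). Choose a factor of $(\pi_jA,B_j)$ on which it depends. This factor is a pair of dual $d$-simplices, with direction space $U\subset V/\mathbb Rv_j$. Its facets give hyperplanes $P_0,\dots,P_d$ in $V/\mathbb Rv_j$ and ridges $B_j\cap B_{j_0},\dots,B_j\cap B_{j_d}$ of $B$. Write $M_{ij}=\langle v_j,\nu_i\rangle$.

*Step 1: each $P_k$ comes from a facet of $A$ parallel to $v_j$.* The polynomial $\bar\sigma$ is not constant along the normal of $P_k$. Otherwise it would be admissible along all parallel hyperplanes, contrary to Lemma 4.4.

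We can therefore apply Lemma 4.4 to $(A_i,\pi_iB)$ for every $i\sim j$. It shows that the supporting hyperplane $\pi_j^{-1}P_k$ of $A$ contains a ridge of each of the $\delta\ge3$ facets $A_i$. A single ridge lies in only two facets. Hence $\pi_j^{-1}P_k=H_{i_k}$ for a facet $i_k$, and $i_k\not\sim j$. The vertices $i_k,j_l$ form a cycle in $\Gamma(A,B)$, because their pairings are those of the chosen factor.

*Step 2: the vertices $i_k$ have no other neighbours.* Let $j'\sim i_k$. Then $\bar\sigma'$ is admissible along $L_j\cap L_{j'}$. The equation of this hyperplane is nonconstant along $\nu_{i_k}$, and hence on the chosen factor. By Lemma 4.4, $L_{j'}$ contains a ridge $B_j\cap B_{j_l}$. So $j'=j_l$.

*Step 3: a vertex of larger degree.* Let $i\sim j$ and $i'\notin\{i_0,\dots,i_d\}$. The covector
$$\omega=M_{ij}\nu_{i'}-M_{i'j}\nu_i$$
is either zero or normal to the image of $H_i\cap H_{i'}$. In the second case $\bar\sigma$ is admissible along that image. If $\omega$ were nonzero on $U$, Lemma 4.4 would show that the image is some $P_k$. Then the ridge $A_i\cap A_{i_k}$ would lie in a third facet $A_{i'}$.

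So $\omega$ vanishes on $U$, which contains the classes of all the $v_{j_l}$. That is,
$$M_{ij}M_{i'j_l}=M_{i'j}M_{ij_l}.$$
By connectedness and Step 2, there are $l$ and $i'\notin\{i_0,\dots,i_d\}$ with $M_{i'j_l}\neq0$. Then $M_{ij_l}\neq0$ for all $i\sim j$. The vertex $j_l$ is also adjacent to two of the $i_k$. So its degree is at least $\delta+2$, which contradicts the choice of $j$. ∎

*Proof of Theorem A.* By Proposition 3.2, the operators $\mathfrak h_k$ of the cycle factors commute. Acting in their own variables, they satisfy the conditions of Proposition 2.1 for the product, so they lie in $\mathcal C(A,B)$. By Theorem 4.5, their symbol pairs freely generate $\mathcal S(A,B)$. Proposition 2.5 and induction on the order show that they freely generate $\mathcal C(A,B)$. The remaining claims are Lemma 3.1. ∎

## 5. Second order operators on curved regions

This section proves Theorem B(i). Again we first bound the co-order and then compare the two boundaries.

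### 5.1. The co-order

**Lemma 5.1.** *For any regions $A,B$, an operator $\mathfrak d\in\mathcal C(A,B)$ of order at most two has co-order at most two.*

*Proof.* The operator $b(\mathfrak d)$ is adjointable on $B$, and its coefficients have degree at most two. Suppose that its order exceeds two. Commutators with linear functions give an operator of order exactly three with the same two properties. Subtracting the formal adjoint, we get such an operator $\mathfrak p$ with $\mathfrak p^*=-\mathfrak p$.

The second order coefficients of $\mathfrak p$ are combinations of first derivatives of its third order coefficients. Hence $\mathfrak p=\mathfrak l+\mathfrak q$, where $\mathfrak l$ lowers the degree of polynomials, and $\mathfrak q$ has order at most one and raises the degree by at most one.

Markov's inequality on Lipschitz domains [Go] states that $\|\nabla f\|\leq CN^2\|f\|$ in $L^2(B)$ for polynomials of degree at most $N$. Write $\mathfrak p$ as a block matrix with respect to the spaces of orthogonal polynomials of each degree. The blocks that do not lower the degree come from $\mathfrak q$ alone. The other blocks are determined by skew symmetry. So the matrix is block tridiagonal, and $\|\mathfrak pf\|\leq C'N^2\|f\|$ when $\deg f\le N$.

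Now let $f_N$ be the Taylor polynomial of degree $N$ of $e^{\mathrm iN\langle x,\xi\rangle}$, for a small generic $x$. The error tends to zero in $C^3(\bar B)$. Hence $\|f_N\|$ is bounded, while $\|\mathfrak pf_N\|$ grows like $N^3$. This is a contradiction. ∎

Let $\phi$ have degree at most two in each of $x$ and $\xi$. Write $\phi=G_x(\xi,\xi)+\langle w(x),\xi\rangle+\phi(x,0)$. Up to a term of order zero,
$$\operatorname{Op}(\phi)=-\operatorname{div}G\nabla-\mathrm i\,w\cdot\nabla .$$
By Green's formula, this is adjointable on $A$ exactly when $G\nu=0$ and $\langle w,\nu\rangle=0$ almost everywhere on $\partial A$, where $\nu$ is the normal. So $\operatorname{Op}(\phi)\in\mathcal C(A,B)$ if and only if
$$\nu(x)\cdot\nabla_\xi\phi=0\ \text{ on }\partial A\times V^*,\qquad v(\xi)\cdot\nabla_x\phi=0\ \text{ on }V\times\partial B,\tag{5.1}$$
where $v$ is the normal of $\partial B$. The condition $G\nu=0$ for quadratic $G$ is the one studied by Bakry, Orevkov and Zani [BOZ].

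### 5.2. Balance of fluxes

*Proof of Theorem B(i).* By Lemma 5.1, the symbol $\phi$ has the above form and satisfies (5.1). Taking the real part, we may assume that $\phi$ is real. The polynomial $\det G$ is positive on $A$ and vanishes on $\partial A$. So $\partial A$ lies in an algebraic hypersurface.

Let $p_i$ and $q_j$ be the irreducible factors of $p$ and $q$. Each vanishes on an open piece of the boundary, and this piece is Zariski dense in its zero set. By (5.1),
$$\lambda_i=\frac{\nabla p_i\cdot\nabla_\xi\phi}{p_i},\qquad\mu_j=\frac{\nabla q_j\cdot\nabla_x\phi}{q_j},\qquad\gamma_i=\frac{G(\nabla p_i,\nabla p_i)}{p_i}$$
are polynomials. The $\lambda_i$ and $\mu_j$ are affine in each of $x$ and $\xi$.

Let $a_{ij}$ be the degree in $s$ of $Q=q_j(\xi+s\nabla p_i(x))$ modulo $p_i$. Define $b_{ji}$ symmetrically. We claim that on $\{p_i=0\}$,
$$\nabla p_i\cdot\nabla_\xi\lambda_k=2\delta_{ik}\gamma_i,\qquad\nabla p_i\cdot\nabla_\xi\mu_j=a_{ij}\gamma_i.\tag{5.2}$$
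The first identity follows from $\nabla_\xi\lambda_k=2G\nabla p_k/p_k$.

For the second, apply the symplectic substitution $\xi\mapsto\xi+s\nabla p_i(x)$ to the Poisson bracket relation $\{q_j,\phi\}=\mu_jq_j$. It turns $\phi$ into $\phi+sp_i\lambda_i+s^2p_i\gamma_i$. On $\{p_i=0\}$ we obtain
$$(s\lambda_i+s^2\gamma_i)\,\partial_sQ+\nabla_\xi Q\cdot\nabla_x\phi-\nabla_xQ\cdot\nabla_\xi\phi=(\mu_j+s\nabla p_i\cdot\nabla_\xi\mu_j)\,Q .$$
The field $\nabla_\xi\phi$ is tangent to $\{p_i=0\}$. So the last two terms on the left have degree at most $a_{ij}$ in $s$. The coefficient of $s^{a_{ij}+1}$ gives (5.2).

On the part of $\partial A$ where $p_i=0$, write the outer unit normal as $\epsilon\nabla p_i/|\nabla p_i|$ with $\epsilon=\pm1$. Put
$$k_i=-\frac1{|A|}\int_{\partial A\cap\{p_i=0\}}\frac{\epsilon\gamma_i}{|\nabla p_i|}\,dS .$$
Define $k'_j$ symmetrically for $B$.

The operator $\Delta=\sum\partial_{x_l}\partial_{\xi_l}$ sends $\lambda_i$ and $\mu_j$ to constants. By (5.2), the divergence theorem on $A$ gives
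$$\Delta\lambda_i=-2k_i,\qquad\Delta\mu_j=-\sum_ia_{ij}k_i .$$
Computing the same constants on $B$, we find
$$2k_i=\sum_jb_{ji}k_j',\qquad2k_j'=\sum_ia_{ij}k_i.\tag{5.3}$$

All these weights are positive. Indeed, by (5.2) the following integration by parts has no boundary term:
$$0<\int_AG(\nabla p_i,\nabla p_i)=\frac14\int_A\nabla_\xi\lambda_i\cdot\nabla(p_i^2)=\frac{k_i}2\int_Ap_i^2 .$$
The normals of $A$ span $V^*$, so for each $j$ some $a_{ij}$ is positive. Hence $k_j'>0$ by (5.3).

Put $d_i=\sum_ja_{ij}$ and $d'_j=\sum_ib_{ji}$. Both are at least two, because the regions are bounded. Adding all the equations (5.3) gives
$$\sum_i(d_i-2)k_i+\sum_j(d_j'-2)k_j'=0 .$$
Thus $d_i=d'_j=2$ for all $i,j$. This is the two-point condition. ∎

## 6. Examples

The following elliptic operators of order two give the existence part of Theorem B(ii). On a product, one adds the operators of the factors.

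**Example 6.1.** For the dual simplices (1.1), put $\partial_{kl}=\partial/\partial x_l-\partial/\partial x_k$. Up to an additive constant,
$$-c^2\mathfrak h_2=\sum_{k<l}\Big(-\partial_{kl}\,x_kx_l\,\partial_{kl}+\mathrm ic\,x_kx_l\,\partial_{kl}+\frac{\mathrm ic}2(x_k-x_l)\Big).$$
For $d=1$ this is the prolate spheroidal operator for the band $(0,c)$. For dual tetrahedra, the full algebra is $\mathbb C[\mathfrak h_2,\mathfrak h_3,\mathfrak h_4]$.

**Example 6.2.** Let $A=\{p>0\}$ and $B=\{q>0\}$ be ellipsoids, with $p,q$ quadratic. Then $\phi=-p(x)q(\xi)$ satisfies (5.1). This is the operator of [FL].

**Example 6.3.** For the double cones of Theorem B, take
$$\phi=\operatorname{tr}(aYaY)+\operatorname{tr}(XbXb)-\operatorname{tr}(XYXY).$$
At a smooth point of $\partial A$ we have $Xe=\pm ae$ for a vector $e\neq0$, and the normal is $N=ee^T$. Then $GN=aNa-XNX=0$. The condition on $\partial B$ is symmetric.

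To check ellipticity, reduce by congruence to the case where $a=1$ and $X$ is diagonal, with entries $x_k\in(-1,1)$. Then $G(Y,Y)=\sum(1-x_kx_l)Y_{kl}^2$, which is positive for $Y\neq0$.

## 7. Classification in dimension three

To complete Theorem B(ii), we show that the two-point condition in dimension three leads to the stated list.

By Zariski density, the condition also holds for the complex normals of $\{p=0\}$ and $\{q=0\}$. The closure of the Gauss image of an irreducible component is a point, an irreducible curve, or the whole projective plane. Also, each component of $\{q\neq0\}$ that meets $B$ lies in $B$, and so is bounded. The condition is symmetric in $A$ and $B$. In each case below, we assume that the earlier cases do not occur.

### 7.1. Some Gauss image is the whole plane

Say that this happens for $A$. Then $\deg q=2$, so $B$ is an ellipsoid. Its normals take all directions, so $A$ is an ellipsoid too.

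### 7.2. Some Gauss image is a curve of degree $e\geq2$

Say that this happens for $A$, and let $\Omega=0$ be the curve. Let $a_j$ be the degree of $q_j$ along its generic direction. These directions span $V^*$, so $a_j\geq1$, and $\sum a_j=2$.

The homogeneous part of $q_j$ of degree $k>a_j$ has multiplicity at least $k-a_j$ along the curve. It is therefore divisible by $\Omega^{k-a_j}$.

Suppose that $q$ is irreducible. Then $\deg q\leq4$. If equality holds, then $e=2$ and the surface is singular along the conic $\Omega=0$ at infinity.

An irreducible surface with degenerate Gauss map is a plane, a cone, a cylinder, or the tangent surface of a nonplanar curve [GH]. The first three bound no bounded region. A tangent surface is singular along its curve, which has degree at least three. So a generic plane section is irreducible with at least three singular points, and with at least five if $\deg q=4$. This exceeds the bound $(\deg q-1)(\deg q-2)/2$.

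Thus $q=q_1q_2$ with $a_1=a_2=1$. Two planes bound no region, so $e=2$ and $\Omega$ is a Lorentzian form. Each factor defines either a plane or a developable quadric with leading part $\Omega$. Such a quadric is a translate of the light cone, and at least one occurs. Its normals sweep out the dual conic. So the same description applies to $A$, with the dual light cone.

Suppose that $q$ has a plane factor, with normal $v$. Since $B$ is bounded, the plane contains no real null direction. So it is spacelike, and $v$ is timelike. A cone factor of $p$ has degree two along $v$. The other factor of $p$ is then constant along $v$, so it defines a plane whose normal lies in $v^\perp$. That normal is timelike by the same argument, while $v^\perp$ is spacelike. This is a contradiction.

So $\partial B$ lies in two light cones, with vertices $\xi_1,\xi_2$. Every null line through a point $\xi\in B$ with $q(\xi)\ne0$ must meet one cone on each side of $\xi$. Therefore $\xi-\xi_1$ and $\xi-\xi_2$ are timelike, with opposite time orientations. Thus $B$ is a double cone, and so is $A$. Identifying the solid forward light cone with the cone of positive $2\times2$ matrices gives the form in Theorem B.

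### 7.3. Some Gauss image is a line

All components are now planes or cylinders. Suppose that the normals of a cylinder in $\partial A$ span the plane $W\subset V^*$. Then $q$ has degree two on planes parallel to $W$. The sections of $B$ are bounded, so its generic nonempty sections are ellipses.

Hence $\{q=0\}$ consists of one elliptic cylinder, with axis $\omega\notin W$, and planes parallel to $W$. By symmetry, $\{p=0\}$ consists of one elliptic cylinder with axis $W^\perp$ and planes with normal $\omega$. By boundedness and the two-point condition, there are exactly two planes on each side. So $(A,B)$ is the product of a pair of ellipses and a pair of intervals.

### 7.4. All components are planes

Form the graph of §1.1 on all these planes. The two-point condition says that every vertex has degree two.

Choose cells $A^\circ\subset A$ and $B^\circ\subset B$ of the two arrangements. By Lemma 3.1, both neighbours of a facet of $B^\circ$ are facets of $A^\circ$. Every plane of the first arrangement is adjacent to a facet of $B^\circ$, so it is a facet plane of $A^\circ$. The same holds for the second arrangement.

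By Lemma 3.1, $(A^\circ,B^\circ)$ is a product of pairs of dual simplices. Their arrangements have no other bounded cells, so $A=A^\circ$ and $B=B^\circ$. This completes the proof of Theorem B. ∎
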